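\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\bold}[1]{\medskip \noindent {\bf #1 }\nopagebreak}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Large rank one degenerations of invariant subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\bold{Main results.} An invariant subvariety is a $GL^+(2,\bR)$ orbit closure in a stratum of translation surfaces. It is algebraic, and linear in period coordinates \cite{EMM, Fi}. Its tangent space maps to absolute cohomology. The rank is half the dimension of the image, and the vectors in the kernel are called rel vectors.

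Wright showed that every totally geodesic subvariety of moduli space gives an invariant subvariety without rel \cite[Theorem 1.3]{W}. The exotic examples of \cite{MMW, EMMW, Lam} also have no rel, whether or not they are totally geodesic. We study the degenerations of an arbitrary invariant subvariety $\cM$ without rel.

A component of the boundary of $\cM$ is an invariant subvariety of possibly disconnected surfaces with marked points. We call $\cN$ a \emph{boundary factor} of $\cM$ if it is such a component, or if such a component is a product $\cN\times\cN'$.

Rank one invariant subvarieties are plentiful. Any system of rational linear equations on the branch points of a torus cover defines one. We show that in high dimension only the two simplest kinds of system occur in the boundary of $\cM$.

\begin{thm}\label{T:main}
Let $\cM$ be an invariant subvariety without rel, in any stratum of any genus. Let $\cN$ be a boundary factor of $\cM$ of rank one and dimension $k+2\geq 50{,}000$. Then the closure of the projection of $\cN$ to each connected component of the surface is a full locus of covers of $\cH(0^{k+1})$ or of $\cQ(-1^4,0^k)$.
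\end{thm}

These are the strata of tori and of pillowcases with freely moving marked points. A full locus of covers of a stratum is a component of the locus of all covers of its surfaces that are branched only over singular and marked points, and whose own marked points lie over such points.

\begin{cor}\label{C:arith}
If $\cM$ has no rel and has a boundary factor of connected surfaces with rank one and dimension at least $50{,}000$, then $\cM$ is defined over $\bQ$ in period coordinates.
\end{cor}

Both statements come from a description of the rel vectors of $\cN$. Let $\Sigma$ be the set of marked points, including the zeros, and let $2\pi\kappa_p$ be the cone angle at $p\in\Sigma$. A real rel vector is a function $u:\Sigma\to\bR$, which we normalize so that $\sum\kappa_pu_p=0$ on each component. The real rel vectors of $\cN$ form a $k$ dimensional Euclidean space $R$, with $(u,u')=\sum\kappa_pu_pu'_p$. The \emph{velocity} of $p$ is the vector $\rho_p\in R$ such that $(\rho_p,u)=u_p$ for all $u\in R$.

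\begin{thm}\label{T:vel}
Let $\cN$ be as in Theorem \ref{T:main}. On each connected component of the surface, the set of velocities either consists of $k+1$ affinely independent points, or is contained in $\{0,\pm q_1,\ldots,\pm q_k\}$ for a basis $q_1,\ldots,q_k$ of $R$.
\end{thm}

The constant is not optimized. What matters is that it is independent of the genus, the orders of the zeros, and the field of definition.

\bold{Context.} Totally geodesic submanifolds of Teichm\"uller space of dimension at least 2 have recently been classified \cite{Jia, Con}, see also \cite{Lam}. The larger problem behind them is a form of a conjecture of Mirzakhani, posed as a question by Apisa and Wright \cite{AW}: is every invariant subvariety of rank at least 3 a full locus of covers? The answer is yes when the rank is at least $\frac g2+1$ \cite{AW}, in hyperelliptic components \cite{Ap}, and for contractive subvarieties \cite{Con}.

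We do not answer this question. Theorem \ref{T:main} identifies the boundary factor $\cN$, and we do not prove that $\cM$ itself is a locus of covers. Nor do we show that large rank forces a large rank one boundary factor to exist. Such factors do occur: for example, $\cH(0^g)$ is in the boundary of $\cH(2g-2)$. The role of the theorem is to provide, uniformly in the genus, a starting point for arguments that recover $\cM$ from its boundary.

The closest earlier statement is the theorem of Apisa and Wright that, away from torus covers, linear relations among moving marked points come from covering maps \cite{AWm}. Theorem \ref{T:vel} has the same shape. It applies to torus covers, where that theorem fails, and the points may be cone points.

\bold{Elements of the proofs.} The horizontal cylinders on a periodic surface in $\cN$ fall into $k+1$ classes, which we call colors. Crossing a cylinder of color $i$ changes the velocity by a positive multiple of a vector $\alpha_i$. The monodromy around the boundary of $\cM$ determines the pairings of the velocities with the $\alpha_i$. The resulting structure resembles the weight diagram of a representation.

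We collapse one color and continue past the collapse, a technique taken from \cite{AWg}. This changes the $\alpha_i$. On a surface where their determinant is as large as possible, the colors can be organized into at most 18 Dynkin diagrams, and so there is a long chain of colors. Considering extreme velocities, as one would consider highest weights, shows that part of the chain is standard. This then propagates to the whole surface.

Lemma \ref{L:colors} is a form of the cylinder rigidity of Apisa and Wright \cite{AW}. Lemma \ref{L:flux} uses the monodromy relation that appears in \cite{Ben, BDG}. The extremal choice in Lemma \ref{L:budget} and the arguments in Sections \ref{S:chain} and \ref{S:vel} are, to our knowledge, new.

\section{Cylinders on a rank one boundary factor}

We assume familiarity with period coordinates. For a cylinder $C$, let $c_C$ be its circumference, $\gamma_C$ its core curve, and $\gamma_C^*$ the dual relative cohomology class. Cylinders contain no marked points, so the classes $\gamma_C^*$ of disjoint cylinders are linearly independent. We use the following results.

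\begin{enumerate}
\item Cylinders are called equivalent if their core curves are proportional as functionals on the tangent space. The sum of $(\text{height})\cdot\gamma_C^*$ over an equivalence class is a tangent vector \cite{Wcyl}. The ratios of circumferences of equivalent cylinders lie in a finite set that depends only on the invariant subvariety \cite{MW}.
\item In rank one, parallel cylinders are equivalent, and a connected surface with a horizontal cylinder is horizontally periodic \cite{Wcyl}.
\item Every horocycle orbit closure contains a compact minimal set, and such a set consists of horizontally periodic surfaces \cite{SW}. This holds in products of strata too, since the same nondivergence argument applies and minimal sets project to minimal sets.
\item A proper flat subbundle of the tangent bundle of an invariant subvariety of connected surfaces consists of rel vectors \cite[Theorem 7.13]{CW}.
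\end{enumerate}

A \emph{component of the boundary} of $\cM$ will mean the closure of the set of top levels of an irreducible boundary divisor of $\cM$, in the multi-scale compactification \cite{BCGGM}, with two levels and no horizontal nodes. The nodes are marked. By \cite{BDG}, this includes all components of the boundary in the sense of \cite{MW, CW}. At a generic point, its tangent space consists of the tangent vectors to a nearby branch of $\cM$ that vanish on the lower level \cite{MW, CW, Ben}. The monodromy around the divisor is a multitwist, whose exponent about the curve pinched to the node $p$ is proportional to $1/\kappa_p$.

Fix $\cM$ and $\cN$ as in Theorem \ref{T:main}. We label the marked points, and follow a fixed local branch of $\cN$ along each deformation. Then $R$ and the velocities are constant.

On a horizontally periodic surface, a \emph{line} is a connected component of the union of the horizontal saddle connections. A horizontal cylinder \emph{leaves} the line containing its bottom, \emph{enters} the line containing its top, and \emph{meets} both. Two cylinders are \emph{adjacent} if the top of one shares a saddle connection with the bottom of the other. The cylinders that meet a line are connected by adjacencies along that line.

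Call a horizontally periodic surface in $\cN$ \emph{stable} if all marked points on each line $\ell$ have the same velocity $\rho_\ell$. Stable surfaces exist: take a horizontally periodic surface, add a small generic imaginary rel vector, and use (2). The next two lemmas are unaffected by a small perturbation among stable surfaces, so in their proofs we may assume the surface lies outside any given proper subvariety of $\cN$.

\begin{lem}\label{L:colors}
The horizontal cylinders of a stable surface $(X',\omega')$ are partitioned into $k+1$ \emph{colors} with the following property. If $a_i$ is the area of color $i$ and $\lambda_Ca_i$ is the height of a cylinder $C$ of that color, then the classes
$$\sigma_i=\sum_{C\text{ of color }i}\lambda_C\gamma_C^*$$
are a basis for the space $W$ of real tangent vectors to $\cN$ in the span of the $\gamma_C^*$. On nearby surfaces in $\cM$, the colors are equivalence classes, and core curves of distinct colors are linearly independent functionals on the tangent space.
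\end{lem}

\begin{proof}
By stability $W$ contains $R$, and it also contains $\Im\omega'$. Its image in absolute cohomology is isotropic, so $\dim W=k+1$.

The cylinders persist on a nearby surface $X\in\cM$. Let $T$ be the real tangent space at $X$, so $W\subset T$. Let $\mathbf D_i$ be the equivalence classes on $X$ that contain one of these cylinders, and let $\tau_i\in T$ be the vectors given by (1).

The cylinders of $\mathbf D_i$ are nearly horizontal and have bounded circumference. If $X$ is close enough to $X'$, they therefore cannot cross a cylinder that comes from $X'$. So $\tau_i$ vanishes on the core curve of one cylinder of $\mathbf D_j$, and hence on all of them. Thus the cylinders of all the $\mathbf D_i$ are disjoint.

The intersection form is nondegenerate on $T$, because $\cM$ has no rel \cite{AEM}. Pairing with $\tau_i$ is a nonzero multiple of evaluation on $\gamma_C$, for any $C\in\mathbf D_i$. This gives the independence of the core curves. It also shows that each $u\in W$ pairs with $T$ in the same way as some linear combination of the $\tau_i$, and so equals that combination.

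Apply this to $u=\Im\omega'$ and compare coefficients. We see that $\mathbf D_i$ contains only cylinders from $X'$, and that their heights on $X$ and $X'$ are proportional. So $\tau_i$ is a multiple of $\sigma_i$. It vanishes on the lower level and on the other factor of the boundary, and so lies in $W$.
\end{proof}

Define $\alpha_i\in R$ by letting $(\alpha_i,u)$ be the coefficient of $\sigma_i$ in $u\in R$. If $C$ has color $i$, leaves $\ell$ and enters $\ell'$, then
\begin{equation}\label{E:step}
\rho_{\ell'}-\rho_\ell=\lambda_C\alpha_i.
\end{equation}
The $\alpha_i$ span $R$. Since rel preserves area, $\sum\alpha_i=0$, and this is the only linear relation among them.

View the cylinders as directed edges between the lines. By \eqref{E:step}, \emph{a nonempty directed path whose ends have the same velocity uses every color}. Every edge lies on a directed cycle, because the circumferences entering and leaving a line have the same sum. In particular, every component of the surface contains every color.

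\begin{lem}\label{L:flux}
Let $\mathrm{in}_i(\ell)$ and $\mathrm{out}_i(\ell)$ be the total circumferences of the cylinders of color $i$ that enter and leave $\ell$. Then
$$\Big(\sum_{p\in\ell}\kappa_p\Big)\,(\alpha_i,\rho_\ell)=\mathrm{in}_i(\ell)-\mathrm{out}_i(\ell).$$
\end{lem}

\begin{proof}
Keep the notation of the previous proof. There is $v\in T$ with $v(\gamma_C)=c_C$ for all $C$ of color $i$, and $v(\gamma_C)=0$ for the other colors. Let $\delta_p\subset X$ be the curve that comes from a small loop around $p$. It is null homologous if $p$ is not a node.

A power of the monodromy preserves $T$, so $\sum_p\kappa_p^{-1}v(\delta_p)\delta_p^*\in T$. This class vanishes on the lower level. Its part on the factor $\cN$ is thus a rel vector $w$ of $\cN$, which up to sign is given by $w_p=v(\delta_p)/\kappa_p$.

With the appropriate orientation, $\sum_{p\in\ell}\delta_p$ is homologous to the sum of the core curves that enter $\ell$ minus the sum of those that leave it. Hence
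$$\sum_{p\in\ell}\kappa_pw_p=\mathrm{in}_i(\ell)-\mathrm{out}_i(\ell).$$
Summing over the lines of a component shows that $w$ is normalized, so $w\in R$. For $u\in R$, the displayed identity and \eqref{E:step} give
$$(w,u)=\sum_{C\text{ of color }i}c_C\lambda_C(\alpha_i,u)=(\alpha_i,u).$$
So $w=\alpha_i$, and $w_p=(\alpha_i,\rho_\ell)$ for $p\in\ell$.
\end{proof}

To \emph{twist} color $i$ is to add a real multiple of $\sigma_i$. This changes none of the data above. After generic twists, no vertical saddle connection joins points of different velocities, and we will always assume this.

Let $J$ be a proper subset of the colors, with weights $y_i>0$ for $i\in J$. Give a cylinder $D$ of color $i\in J$ the weight $y_i\lambda_D$. Suppose $C$ has a color outside $J$. Consider the vertical segments that run upward from the top of $C$ to a marked point and cross only colors in $J$. Let $d^+(C)\geq0$ be the greatest total weight crossed by such a segment, allowing segments of length zero. Define $d^-(C)$ in the same way, going down from the bottom.

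\begin{lem}\label{L:over}
The ratio $(d^+(C)+d^-(C))/\lambda_C$ depends only on the color of $C$.
\end{lem}

\begin{proof}
By continuity we may take the weights to be generic. Deform in the directions $\sqrt{-1}\,\sigma_i$ so that $a_i=sy_i$ for $i\in J$, and let $s$ decrease to a small negative number. Up to a vertical rescaling this is an imaginary rel deformation. No vertical saddle connection is contracted, so the path stays in the stratum and in $\cN$.

At $s=0$, the marked points on the boundary of $C$ are the endpoints of the segments above. For small $s<0$ the cylinder $C$ therefore persists. If its color is $j$, its height is
$$\lambda_Ca_j+s\,(d^+(C)+d^-(C)).$$
The new surface is horizontally periodic by (2). Each of its horizontal saddle connections is annihilated by $\sigma_j$ for $j\notin J$. It is then annihilated by $\sum y_i\sigma_i$, and by genericity by every $\sigma_i$. So the new surface is stable.

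The only tangent vectors supported on the old cylinders of color $j$ are the multiples of $\sigma_j$. By Lemma \ref{L:colors}, these cylinders form one color of the new surface, and their heights are proportional to the $\lambda_C$.
\end{proof}

A \emph{wall} $w$ of color $i$ is a choice of generic twist of that color. Take $J=\{i\}$ and $y_i=1$, and let $x_w(j)$ be the ratio in Lemma \ref{L:over} for the color $j\neq i$. We say $w$ \emph{hits} the top or bottom of $C$ if $d^+(C)$ or $d^-(C)$ respectively is positive, and hits the color $j$ if $x_w(j)>0$.

A side of $C$ that is hit is adjacent to a cylinder of color $i$. Conversely, suppose a side is adjacent to a cylinder $D$ of color $i$. Then it is hit by some wall, since we can twist until a marked point on the far side of $D$ lies across from the shared saddle connection. Call two distinct colors \emph{adjacent} if they have adjacent cylinders. Lemma \ref{L:over} now gives the following.

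\begin{cor}\label{C:unif}
If the colors $i$ and $j$ are adjacent, then some wall of color $i$ hits $j$, and every cylinder of color $j$ is adjacent to a cylinder of color $i$.
\end{cor}

\begin{lem}\label{L:budget}
There is a stable surface with a color $o$ such that every wall $w$ of every other color satisfies $\sum_jx_w(j)\leq2$.
\end{lem}

\begin{proof}
Given a wall $w$ of color $i$, the proof of Lemma \ref{L:over} produces a new stable surface. The colors $j\neq i$ persist with the same circumferences, and there is one new color, which we again call $i$. The formula for the heights, together with $\sum\alpha'_j=0$, shows that the new vectors are
$$\alpha_j'=\alpha_j+x_w(j)\alpha_i\quad(j\neq i),\qquad \alpha_i'=\Big(1-\sum_jx_w(j)\Big)\alpha_i.$$

Fix a stable surface and a color $o$. Consider all stable surfaces obtained from it by twisting and by repeating this operation with colors other than $o$. The circumferences of color $o$ never change. By (1) and (2), applied to each component, all circumferences range over a finite set.

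Now $\alpha_i$ is the sum, over the cylinders of color $i$, of $c_C$ times a difference of two velocities. So $\Delta=|\det(\alpha_i)_{i\neq o}|$ takes finitely many values, all positive. Choose a surface where $\Delta$ is largest. The operation multiplies $\Delta$ by $|1-\sum_jx_w(j)|$, and the result follows.
\end{proof}

From now on we work on this surface.

\section{A chain of colors}\label{S:chain}

Let $\mu_i$ be the least value of $\lambda_C$ in color $i$. If a wall $w$ of color $i$ hits $j$, then considering a thinnest cylinder of color $j$ gives $x_w(j)\geq\mu_i/\mu_j$. Hence, for $i\neq o$,
\begin{equation}\label{E:budget}
\sum_{j\text{ hit by }w}\frac{\mu_i}{\mu_j}\leq2.
\end{equation}
If $w$ hits $j\neq o$, then some wall of color $j$ hits $i$, and so $\mu_i/\mu_j\geq\frac12$. In particular, $w$ hits at most four colors other than $o$. The next lemma is a substitute for this bound for the color $o$.

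\begin{lem}\label{L:A}
There is a set $A$ of at most 18 colors, not containing $o$, with the following property. If the top of a cylinder of color $o$ is adjacent to some other color, then it is adjacent to a color in $A$.
\end{lem}

\begin{proof}
Let $A$ be a minimal set with this property. For each $a\in A$ there is a cylinder $C_a$ of color $o$ whose top is adjacent to $a$ and to no other color in $A$. Choose a wall $w_a$ of color $a$ that hits the top of $C_a$.

A directed graph with out-degrees at most 4 has a proper vertex coloring with 9 colors. So if $|A|\geq19$, there are three colors $a,b,c\in A$ such that none of $w_a,w_b,w_c$ hits another of the three.

Apply Lemma \ref{L:over} to $J=\{b,c\}$, with twists $w_b$ and $w_c$, and with weights such that $y_bx_{w_b}(o)=y_cx_{w_c}(o)=1$. A vertical segment that starts at a marked point and stays in $J$ crosses only one color, since its first change of color would be a hit. So on each side of a cylinder, $d^\pm$ is the larger of the contributions of $b$ and of $c$.

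The top of $C_a$ is hit by neither wall, so $d^+(C_a)+d^-(C_a)=\lambda_{C_a}$. The wall $w_c$ misses the top of $C_b$, so $d^-(C_b)\geq\lambda_{C_b}$. But $d^+(C_b)>0$, which contradicts Lemma \ref{L:over}.
\end{proof}

Put $S_o=A$. For each $i\neq o$ we will select one wall of color $i$, and let $S_i$ be the set of colors it hits. Whatever the selection, the following holds.
\begin{itemize}
\item[$(*)$] If color $i$ enters a line and does not leave it, then some color in $S_i$ leaves it.
\end{itemize}
For $i=o$ this is Lemma \ref{L:A}. For $i\neq o$, follow the vertical upward from a marked point on the bottom of the entering cylinder.

\begin{lem}\label{L:path}
The walls can be selected so that there are 226 colors, labeled $1,\ldots,226$, with these properties. Consecutive colors are adjacent. If $2\leq m\leq225$ and $m\in S_l$ for some color $l$, then $l=m\pm1$.
\end{lem}

\begin{proof}
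Select any wall for each color in $A$. Whenever the selected wall of a color $i$ hits a color $j\neq o$ that has no selected wall yet, select a wall of color $j$ that hits $i$, and join $i$ to $j$ by an edge. This produces a forest with $t=|A|$ trees.

Let $J$ consist of $o$ and the vertices of the forest. Then $S_i\subset J$ for all $i\in J$. By $(*)$, a directed path with colors in $J$ can be continued forever. So there is a directed cycle with colors in $J$, and $J$ contains every color. Thus the forest has $k$ vertices.

By \eqref{E:budget}, the positive function $1/\mu$ has the property that its sum over the neighbors of a vertex is at most twice its value at that vertex. So each tree has spectral radius at most 2, and is a simply laced Dynkin or extended Dynkin diagram \cite{Sm}. Such a tree has at most 6 vertices of degree other than 2.

Now sum \eqref{E:budget} over the selected walls. The total is at most $2k$, and each of the $k-t$ edges contributes $\mu_i/\mu_j+\mu_j/\mu_i\geq2$. Every other hit on a color different from $o$ contributes at least $\frac12$. So there are at most $4t$ such hits.

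Delete the targets of these hits, the colors in $A$, and the vertices of degree other than 2. At most $11t\leq198$ vertices are deleted, and at most 198 paths remain. Since $k-198>198\cdot225$, one of the paths has at least 226 vertices.
\end{proof}

Define $\supp(\rho)=\{i:(\alpha_i,\rho)\neq0\}$ for $\rho\in R$. By Lemma \ref{L:flux}, \emph{a line $\ell$ meets every color in $\supp(\rho_\ell)$}. Since $\sum\alpha_i=0$, a nonzero vector has at least two colors in its support.

Call two distinct colors $i,j$ \emph{related} if they are adjacent or if $(\alpha_i,\alpha_j)\neq0$. Intervals of integers will denote sets of labeled colors.

\begin{lem}\label{L:face}
Let $2\leq a<m<b\leq225$. Then either all the colors in $[m+1,b]$, or all the colors in $[a,m-1]$, are related only to colors in $[a-1,b+1]$.
\end{lem}

\begin{proof}
Let $\xi$ be the linear functional with $\xi(\alpha_j)=0$ for $j\in[a,b]\setminus\{m\}$ and $\xi(\alpha_j)=1$ for all colors outside $[a,b]$. Then $\xi(\alpha_m)<0$. Let $F$ be the set of lines at which $\xi(\rho_\ell)$ is largest.

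By \eqref{E:step}, only colors in $[a,b]$ leave a line of $F$, and the color $m$ does not enter one. By $(*)$ and Lemma \ref{L:path}, the lines of $F$ meet only colors in $[a-1,b+1]$. Note also that if a cylinder with color in $[a,b]\setminus\{m\}$ has one of its lines in $F$, then it has both in $F$.

Start in $F$ and follow edges of colors other than $m$ for as long as possible. This ends at a line of $F$ that only the color $m$ leaves. A cylinder entering that line has color $m\pm1$, by $(*)$. Suppose the color is $m+1$; the other case is symmetric.

Using Corollary \ref{C:unif} repeatedly, we find for each $j\in[m+1,b]$ a cylinder of color $j$ with both of its lines in $F$. By Corollary \ref{C:unif} again, every color adjacent to $j$ meets one of these two lines. By \eqref{E:step}, so does every color in $\supp(\alpha_j)$.
\end{proof}

\begin{lem}\label{L:clean}
There are 24 consecutive colors in $[2,225]$, each of which is related only to its two neighbors.
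\end{lem}

\begin{proof}
Say $j\in[27,225]$ is \emph{right bad} if it is related to a color outside $[1,j+1]$. In this case, Lemma \ref{L:face} with $(a,m,b)=(i,i+1,j)$ shows that each $i\in[2,j-2]$ is related only to colors in $[i-1,j+1]$.

Suppose $j$ and $j'\geq j+3$ are both right bad. Then no $i\in[2,j-2]$ is related to a color $l\in[i+2,j+1]$, because $l\leq j'-2$ and so $l$ is related to no labeled color below $l-1$. Thus $[2,25]$ is as required.

We may therefore assume there are at most three right bad colors. By symmetry, we may assume at most three colors $j\in[2,200]$ are related to a color outside $[j-1,226]$. Removing these colors from $[27,200]$ leaves at least 168 colors, in at most 7 intervals. Each of them is related only to its neighbors, and one of the intervals has length at least 24.
\end{proof}

Shift the labels so that these colors are $1,\ldots,24$.

\begin{lem}\label{L:local}
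If a line $\ell$ meets a color $j\in[9,16]$, then $\supp(\rho_\ell)\subset[j-1,j+1]$.
\end{lem}

\begin{proof}
First suppose $j\in[5,20]$ and $j\in\supp(\rho_\ell)$. Starting at $\ell$, follow edges with colors in $[j-4,j-2]\cup[j+2,j+4]$ until reaching a line $\ell'$ that none of these colors leave. The colors $j\pm3$ cannot enter $\ell'$, since the top of an entering cylinder would have nothing to be adjacent to.

The support of $\rho_{\ell'}-\rho_\ell$ lies in $[j-5,j+5]\setminus\{j\}$. So $j\in\supp(\rho_{\ell'})$, and $\ell'$ meets $j$. Since $\ell'$ does not meet $j\pm3$ and its cylinders are connected by adjacencies, it meets only colors in $[j-2,j+2]$. Hence $\supp(\rho_\ell)\subset[j-5,j+5]$.

The same inclusion holds for any line that meets the color $j\in[5,20]$. Indeed, by \eqref{E:step}, one of the two lines of a cylinder of color $j$ has $j$ in its support, and their velocities differ by a multiple of $\alpha_j$.

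Now let $\ell$ meet $j\in[9,16]$. By Corollary \ref{C:unif}, there is an undirected path with colors in $[j-4,j]$ from $\ell$ to a line that meets the color $j-4$. So $\supp(\rho_\ell)\subset[j-9,j+1]$. In the same way $\supp(\rho_\ell)\subset[j-1,j+9]$.
\end{proof}

\section{Proof of Theorem \ref{T:vel}}\label{S:vel}

An \emph{axis} is a one dimensional subspace of $R$ that contains a nonzero velocity. A line is \emph{on} an axis if its velocity is a nonzero vector of that axis. A color is a \emph{link} between distinct axes $E$ and $E'$ if each of its cylinders has one line on $E$ and the other on $E'$.

Suppose $i$ is a link, and write $\alpha_i=e'-e$ with $e\in E$ and $e'\in E'$. A cylinder $C$ of color $i$ goes either from velocity $\lambda_Ce$ to $\lambda_Ce'$, or from $-\lambda_Ce'$ to $-\lambda_Ce$. So the color $i$ never both enters and leaves a line. By Lemma \ref{L:flux}, $\alpha_i$ is orthogonal to neither axis, and therefore \emph{every} line on $E$ or $E'$ meets the color $i$.

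A color $i$ is an \emph{end} at the axis $E$ if all the lines it meets have velocity in $E$, possibly zero. Then $\alpha_i\in E$, so there is at most one end at each axis, and by Lemma \ref{L:flux} it meets every line on $E$.

\begin{lem}\label{L:axes}
Every color is a link or an end. There are $k$ or $k+1$ axes, and they are connected by the links.
\end{lem}

\begin{proof}
Let $E_j$ be the one dimensional space of vectors with support in $\{j,j+1\}$. By Lemma \ref{L:local}, for $j\in[9,15]$ a line that meets both $j$ and $j+1$ has velocity in $E_j$.

Let $C$ have color $j\in[10,15]$. We claim one of its lines has velocity in $E_{j-1}$ and the other has velocity in $E_j$. It is adjacent to both colors $j\pm1$, so this is clear unless one of its lines meets both. That line then has velocity zero. The other has velocity $\pm\lambda_C\alpha_j$, whose support includes one of $j\pm1$. It meets that color, and the claim follows.

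There is at most one $i\in[9,15]$ with $(\alpha_i,\alpha_{i+1})=0$. Otherwise the sum of the vectors $\alpha_l$ between two such places would be orthogonal to all the remaining $\alpha_l$, and hence to itself. So we can choose $j\in[10,14]$ with $(\alpha_i,\alpha_{i+1})\neq0$ for $i=j-1,j,j+1$. Then $j$ is a link between $E_{j-1}$ and $E_j$, and $j+1$ is a link between $E_j$ and $E_{j+1}$. Lines on $E_j$ meet no other color. For such a line would have to meet $j-1$ or $j+2$, and its velocity would then lie in $E_{j\pm1}$.

Call an axis $E\neq E_j$ \emph{good} if there is a linear functional $\phi_E$ that is nonzero on $E$ and vanishes on all axes other than $E$ and $E_j$. Pairing with $\alpha_j$ and with $\alpha_{j+1}$ shows that $E_{j-1}$ and $E_{j+1}$ are good.

Let $E$ be good, and let $C$ be a cylinder of a color $l\neq j,j+1$ with a line on $E$. The color $l$ meets no line on $E_j$. By \eqref{E:step} we have $\phi_E(\alpha_l)\neq0$, and so every cylinder of color $l$ has a line on $E$. If $\alpha_l\in E$, then $l$ is an end. Otherwise the second line of $C$ is on another axis $E'$. The second line of any cylinder of color $l$ then has a nonzero velocity in $(E+E')\cap\ker\phi_E=E'$, so $l$ is a link. Pairing with $\alpha_l$ is nonzero on exactly the axes $E$ and $E'$. Subtracting a multiple of $\phi_E$ shows that $E'$ is good.

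Finally, take any line with nonzero velocity, and a directed cycle through it. If the cycle contains a line of velocity zero, keep only the part through our line between two consecutive visits to velocity zero. The resulting path uses every color, including $j$. So our line is joined to a line on $E_j$ through lines of nonzero velocity. By induction along this path, all axes other than $E_j$ are good and are connected to $E_j$ by links, and all colors are links or ends.

The good axes are linearly independent, and all the axes together span $R$. This gives the count.
\end{proof}

Put a norm on each axis so that the largest velocity on it has norm 1. A link gives a linear bijection $te\mapsto te'$ between the nonzero velocities on its two axes. So the two lines of any cylinder in a link have velocities of the same norm.

\begin{lem}\label{L:norm}
On each component of the surface, all nonzero velocities have the same norm.
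\end{lem}

\begin{proof}
Let $l$ be an end at $E$. Identify $E$ isometrically with $\bR$ so that velocity decreases along the edges of color $l$. By Lemma \ref{L:flux}, the color $l$ leaves every positive line and enters every negative line.

\emph{Step 1: No cylinder of color $l$ has two lines of the same sign.} By symmetry, suppose a cylinder $C$ goes from $s$ to $s'$ with $s>s'>0$. The color $l$ does not enter a line of largest positive velocity. So at such a line it is adjacent to a link $i$. This link enters the positive lines on $E$, leaves the negative ones, and meets no line of velocity zero.

Choose a wall of color $i$ that hits $l$. No two cylinders of color $i$ are adjacent. So if a side at velocity $t$ is hit, the corresponding $d^\pm$ is $|t|$ times a fixed constant. Only the bottom of $C$ can be hit. Up to a fixed factor, the ratio in Lemma \ref{L:over} for $C$ is thus $s/(s-s')>1$. A cylinder of color $l$ that leaves a line of smallest positive velocity goes from some $t>0$ to some $t'\leq0$. Its ratio is at most $(t+|t'|)/(t-t')=1$, a contradiction.

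\emph{Step 2: If one cylinder of color $l$, or two adjacent ones, go from $s>0$ to $-s'<0$, then $s=s'$.} Choose a wall of color $l$ such that the downward vertical from a marked point of velocity $-s'$ crosses the given cylinders. It arrives at the top of a cylinder $C$, whose color $i$ is a link by Step 1.

Only one side of each cylinder of color $i$ lies on a line that meets $l$. By Lemma \ref{L:over} there is a number $x$ such that, when this side has velocity $t$, the farthest marked point hitting it has velocity $(1-x)t$. Taking $|t|=1$ gives $x\leq2$. For $C$ we obtain $s+s'\leq xs\leq2s$. The symmetric argument gives $s\leq s'$.

\emph{Step 3: Suppose cylinders of distinct ends $l$ and $l'$ are adjacent, and the nonzero velocities on them have norms $s$ and $s'$. Then $s=s'$.} These colors can be adjacent only along lines of velocity zero. By Corollary \ref{C:unif}, each cylinder of either color has exactly one side on such a line, and its $\lambda_C$ is proportional to the norm at its other side. By Step 1, a vertical segment in color $l'$ that ends on a line of velocity zero crosses only one cylinder.

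Choose a wall of color $l'$ for which a marked point on the given cylinder of color $l'$ hits the given cylinder of color $l$. By Lemma \ref{L:over} there is a number $x$ such that, for a cylinder of color $l$ and norm $t$, the largest norm of a marked point hitting it is $xt$. Taking $t=1$ gives $x\leq1$, so $s'\leq s$. Exchanging the two colors gives equality.

Links preserve the norm, and only ends meet lines of velocity zero. The three steps now show that the norm is preserved across every cylinder with two nonzero velocities, and across every line of velocity zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vel}.]
If there are $k$ axes, they are linearly independent, and Lemma \ref{L:norm} gives the second alternative.

Suppose there are $k+1$ axes. The lines on each axis meet at least two colors, and there are only $k+1$ colors. So every color is a link, and the links join the axes in a single cycle. There are no lines of velocity zero. Each line is entered by one of its two colors and left by the other, and which is which is determined by the sign of its velocity.

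It follows that the velocity of a line determines the velocities of the lines immediately above and below it. After $k+1$ steps upward we are on the same axis, with the same norm and the same entering color, and so at the same velocity. Each component thus has exactly $k+1$ velocities. Their differences span $R$ by \eqref{E:step}, so they are affinely independent.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

Fix a component of the surface, and let $\cN_0$ be the closure of the corresponding projection of $\cN$. It has rank one. The differences of the velocities on this component span $R$, so $\dim\cN_0=k+2$.

\begin{lem}\label{L:Q}
The tangent space of $\cN_0$ is defined over $\bQ$.
\end{lem}

\begin{proof}
By Lemma \ref{L:norm}, the cylinders of a link that lie on our component all have the same height. So the sum of their classes $\gamma_C^*$ is a rational tangent vector, and it is not a rel vector. Its monodromy orbit spans a flat subbundle defined over $\bQ$. By (4), this is the whole tangent bundle.
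\end{proof}

\begin{proof}[Proof of Corollary \ref{C:arith}.]
When the surfaces in $\cN$ are connected, the rational vector in the previous proof is also tangent to $\cM$. Apply (4) to $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}.]
Let $(X,\omega)\in\cN_0$ be generic. By Lemma \ref{L:Q}, its absolute periods form a lattice $\Lambda$. Moreover, a rational relative homology class that vanishes on $R$ agrees on the tangent space with a rational absolute class. The period of such a class lies in $\bQ\Lambda$.

Choose a lift of each marked point to the universal cover. Let $z$ be the primitive of $\omega$ with $\sum\kappa_pz(p)=0$. Each $z(p)$ is the period of a rational relative class, and the restriction of this class to $R$ is pairing with $\rho_p$. Hence there is an integer $n\geq1$ with the following properties, where $\Lambda'=\frac1n\Lambda$. If $\rho_p=\pm\rho_{p'}$, then $z(p)\equiv\pm z(p')$ modulo $\Lambda'$. If $\rho_p=0$, then $z(p)\in\Lambda'$. The same $n$ works for all nearby surfaces in $\cN_0$.

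In the first case of Theorem \ref{T:vel}, the map $z:X\to\bC/\Lambda'$ sends the marked points, and so all the ramification points, to $k+1$ points. Thus $X$ covers a surface in $\cH(0^{k+1})$. In the second case, compose $z$ with the quotient by $\pm1$. The marked points then go to the four poles and to $k$ other points, so $X$ covers a surface in $\cQ(-1^4,0^k)$.

Both strata have dimension $k+2=\dim\cN_0$. So $\cN_0$ is a component of the corresponding locus of covers.
\end{proof}

\end{document}
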